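\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainquestion}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\shifts}[1]{\overline{#1}^{\sigma}}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Local rules for substitution tilings are undecidable]
{Counter Wang tiles:\\ local rules for substitution tilings are undecidable}
\author{Claude}
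\date{Autonomous unpublished manuscript}

\keywords{Wang tiles, substitution, local rules, undecidability, ground state}
\subjclass[2020]{Primary 52C23; Secondary 37B51, 03D35, 82B20}

\begin{abstract}
A tiling space has perfect local rules if it is determined by its patches of some bounded size. Substitution tilings are known to acquire such rules when their tiles are decorated. We prove that no algorithm decides whether a primitive 2-dimensional substitution has them without decoration. This problem is $\Sigma^0_1$-complete, while the existence of local rules that only force aperiodicity is $\Pi^0_1$-complete. It is also undecidable whether the invariant measure of the substitution is the unique ground state of some finite-range interaction. These results hold already for aperiodic square substitutions in which the image of every letter contains every letter exactly once. The proof turns the ghost tiles that appear in Labb\'e's desubstitution of the metallic mean Wang shifts into an arbitrary prescribed tile set, and hides them with counters.
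\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Penrose tilings can be produced in two ways. One may iterate a substitution, or one may ask that every small patch belong to a finite list. The same is true of the tilings by Ammann's 16 Wang tiles \cite{GS87} and of their generalization to all metallic means by Labb\'e \cite{Lab}. Other substitution tilings have no description of the second kind. Examples are the undecorated Ammann--Beenker tilings \cite{Bur88} and the product of two Fibonacci substitutions \cite{RS01}.

This leads to the question of which substitution tilings have local rules. It is a mathematical form of the question of which quasicrystals can be held together by short-range forces; see \cite{Lev88} and \cite[\S 5.7]{BG13}. If the tiles may be decorated, then the theorems of Mozes \cite{Moz89} and Goodman-Strauss \cite{GS98} provide rules under mild hypotheses. But decorations usually carry information that cannot be read locally from the tiling, so they change the tiling space. Without decoration, one has a method which proves that rules exist in favorable cases \cite{Gah93}, and obstructions which exclude them in others \cite{RS01}.

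There are reasons to hope for an algorithm that covers all cases. For planar octagonal cut and project tilings, the existence of weak local rules has an effective characterization \cite{BF17}. In dimension one, a primitive substitutive subshift is of finite type exactly when it is periodic, which is decidable \cite{HL86,Pan86}. Isomorphism is decidable for minimal substitutive subshifts in dimension one \cite{DL22}, and for a class of them in higher dimension \cite{CL24}. Jolivet and Kari \cite{JK12} proved that consistency is undecidable for combinatorial substitutions of arbitrary shape, but that issue does not arise for square substitutions, whose patterns can be listed effectively. We know of no earlier result that settles the decidability of the existence of local rules for substitutions.

\subsection*{Our contribution}
A \defn{square substitution} of size $K\geq2$ is a map $\omega:\Acal\to\Acal^{K\times K}$ on a finite alphabet $\Acal$. If it is primitive, then it generates a minimal subshift $\Xcal_\omega$ with a unique invariant probability measure $\mu_\omega$. Let $\Xcal_\omega^{[r]}$ be the set of configurations whose $r\times r$ patterns all occur in $\Xcal_\omega$. We say that $\omega$ has
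\begin{itemize}
\item \defn{perfect local rules} if $\Xcal_\omega^{[r]}=\Xcal_\omega$ for some $r$, that is, if $\Xcal_\omega$ is of finite type;
\item \defn{aperiodic local rules} if $\Xcal_\omega^{[r]}$ contains no periodic configuration for some $r$.
\end{itemize}
Our main result is that both properties are undecidable, and that they lie on opposite sides of the arithmetical hierarchy.

\begin{maintheorem}\label{thm:main}
The set of primitive square substitutions with perfect local rules is $\Sigma^0_1$-complete. The set of those with aperiodic local rules is $\Pi^0_1$-complete.
\end{maintheorem}

An interaction can do more than forbid patterns, since it can also weigh them against each other. A \defn{finite-range interaction} is a real function $\varphi$ on $\Acal^{\Z^2}$ depending on finitely many coordinates. Its \defn{ground states} are the invariant probability measures $\nu$ that minimize $\int\varphi\,d\nu$. Some unique ground states are not the unique measure of any subshift of finite type \cite{Mie98}, so the next result does not follow from Theorem~\ref{thm:main}. Say that $\omega$ has \defn{periodic twins} if, for every $r$, there is a configuration with finite orbit in which every $r\times r$ pattern has exactly the same frequency as in $\Xcal_\omega$.

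\begin{maintheorem}\label{thm:ground}
No algorithm, given a primitive square substitution with $\Xcal_\omega$ aperiodic, always halts, accepts when $\omega$ has perfect local rules, and rejects when $\omega$ has periodic twins. In particular, it is undecidable whether $\mu_\omega$ is the unique ground state of some finite-range interaction.
\end{maintheorem}

The lower bounds come from one construction. We write $\Omega_\Ucal$ for the set of tilings by a set $\Ucal$ of Wang tiles.

\begin{maintheorem}\label{thm:reduction}
From a set $\Ucal$ of Wang tiles, one can compute an integer $K$, a set $\Tcal$ of $K^2$ Wang tiles and a substitution $\omega:\Tcal\to\Tcal^{K\times K}$ with the following properties. The image of every tile contains every tile exactly once, the subshift $\Xcal_\omega$ is aperiodic, and:
\begin{enumerate}
\item if $\Omega_\Ucal$ is empty, then $\Xcal_\omega=\Omega_\Tcal$;
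\item if $\Omega_\Ucal$ is nonempty, then for every $r$ there is an invariant measure $\nu$ with $\nu(\Xcal_\omega)=0$ which agrees with $\mu_\omega$ on all $r\times r$ patterns;
\item if $\Omega_\Ucal$ contains a periodic configuration, then $\omega$ has periodic twins, and otherwise $\Xcal_\omega^{[2]}$ is aperiodic.
\end{enumerate}
\end{maintheorem}

One might expect the difficulty to be that the range of the rules cannot be bounded. Our last result shows that it can.

\begin{maintheorem}\label{thm:range}
From a primitive square substitution $\omega$ with $\Xcal_\omega$ aperiodic, one can compute an integer $r_0$ such that $\omega$ has perfect local rules if and only if $\Xcal_\omega=\Xcal_\omega^{[r_0]}$.
\end{maintheorem}

The plan of the proof of Theorem~\ref{thm:reduction} comes from \cite{Lab}. There, a tiling by $\Tcal_n$ is cut into blocks made of a junction tile, stripes, and white tiles whose labels are counters. The boundary words of the blocks behave like the labels of a larger tile set $\Tcal_n'$. The additional tiles, which Labb\'e calls ghost tiles, are shown not to occur in any tiling, and self-similarity follows. We reverse this argument. We prescribe the ghost tiles to be $\Ucal$, so that eliminating them is an instance of the domino problem. We then use the counters to make the ghosts invisible. A block stores its information only in the phase of a cyclic counter, so it consists of the same tiles whatever it stores.

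To make the blocks simulate the very tiles they are made of, we use the fixed-point method of Durand, Romashchenko and Shen \cite{DRS12}. Minimality of fixed-point tilings was obtained by Durand and Romashchenko \cite{DR21} by inserting copies of local patterns into every block. Here it follows from the counters, which also give the exact equality of frequencies. The upper bound in Theorem~\ref{thm:main} is a formal version of the composition--decomposition method \cite{Gah93}.

\subsection*{Structure of the article}
Sections~\ref{sec:wang} and~\ref{sec:subst} recall what we need about Wang shifts and substitutions. Section~\ref{sec:counter} introduces the counter Wang tiles and their blocks. Section~\ref{sec:fixed} defines $\Tcal$ and $\omega$. Section~\ref{sec:ghost} describes all tilings by $\Tcal$ and proves Theorem~\ref{thm:reduction}. Section~\ref{sec:range} proves Theorem~\ref{thm:range}, and Section~\ref{sec:complexity} proves Theorems~\ref{thm:main} and~\ref{thm:ground}. Section~\ref{sec:questions} lists some questions.

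\section{Preliminaries on Wang shifts}\label{sec:wang}

\subsection{Subshifts}
Intervals such as $[0,K)$ are intervals of integers, and $e_1,e_2$ is the standard basis of $\Z^2$. The group $\Z^2$ acts on $\Acal^{\Z^2}$ by $(\sigma^vx)_z=x_{z+v}$. We write $\shifts{S}$ for the set of all shifts of elements of $S$. A configuration $x$ is \defn{periodic} if $\sigma^vx=x$ for some $v\neq0$. A subshift is \defn{aperiodic} if it has no periodic configuration.

A \defn{subshift of finite type} (SFT) is defined by finitely many forbidden patterns. By the usual pigeonhole argument on strips, an SFT in $\Z^2$ that contains a periodic configuration contains one with finite orbit \cite{Rob71}.

A \defn{local condition} is a condition on the restriction of a configuration to a given finite set.

\begin{lemma}\label{lem:semi}
Given an SFT $Z$ and a local condition, it is semi-decidable whether all configurations of $Z$ satisfy the condition.
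\end{lemma}

\begin{proof}
By compactness, they do if and only if, for some $s$, the condition holds in every pattern on $[-s,s]^2$ that contains no forbidden pattern. We try all $s$ in turn.
\end{proof}

\subsection{Wang tiles}
A \defn{Wang tile} is a unit square with a label on each side. We list the labels in the order right, top, left, bottom. A pattern or configuration of tiles is \defn{valid} if adjacent tiles agree on their common side. The valid configurations over a finite set $\Ucal$ of tiles form the \defn{Wang shift} $\Omega_\Ucal$.

\begin{theorem}[\cite{Ber66,GK72}; see also \cite{Jea10}]\label{thm:domino}
The set of all $\Ucal$ such that $\Omega_\Ucal$ is empty, and the set of all $\Ucal$ such that $\Omega_\Ucal$ contains a periodic configuration, are both $\Sigma^0_1$-complete. No decidable set contains the first and is disjoint from the second.
\end{theorem}

\section{Preliminaries on square substitutions}\label{sec:subst}

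A map $\omega:\Acal\to\Acal^{K\times K}$ acts on patterns and configurations by
\[
\omega(x)_{Kz+u}=\omega(x_z)_u\qquad(u\in[0,K)^2).
\]
It is \defn{primitive} if for some $k$ every letter occurs in $\omega^k(a)$ for every $a\in\Acal$. A pattern is \defn{legal} if it occurs in some $\omega^k(a)$. The subshift $\Xcal_\omega$ consists of the configurations whose finite patterns are all legal.

Let $\omega$ be primitive. We use the following standard facts \cite{Rob04}. The subshift $\Xcal_\omega$ is nonempty, minimal and uniquely ergodic. Every legal pattern occurs in it, and
\begin{equation}\label{eq:selfsimilar}
\Xcal_\omega=\shifts{\omega(\Xcal_\omega)}.
\end{equation}
The sets $\Xcal_\omega^{[r]}$ form a decreasing sequence of SFTs with intersection $\Xcal_\omega$.

\begin{lemma}\label{lem:basic}
Let $\omega$ be a primitive square substitution.
\begin{enumerate}
\item The set of legal $r\times r$ patterns is computable from $\omega$ and $r$.
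\item For $r\geq2$ and $k\geq1$, we have $\omega(\Xcal_\omega^{[r]})\subseteq\Xcal_\omega^{[r]}$ and $\omega^k(\Xcal_\omega^{[2]})\subseteq\Xcal_\omega^{[K^k]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The legal $2\times2$ patterns form the smallest set which contains the $2\times2$ patterns of all $\omega(a)$ and is closed under taking $2\times2$ patterns of images. If $K^k\geq r$, then the legal $r\times r$ patterns are those occurring in $\omega^k(p)$ for a legal $2\times2$ pattern $p$.

(2) Images of legal patterns are legal. An $r\times r$ window of $\omega(y)$ lies in the image of an $r\times r$ window of $y$. A $K^k\times K^k$ window of $\omega^k(y)$ lies in the image of a $2\times2$ window of $y$.
\end{proof}

The next result is needed only for the upper bounds.

\begin{theorem}[Solomyak \cite{Sol98}]\label{thm:recognizable}
If $\omega$ is primitive and $\Xcal_\omega$ is aperiodic, then every $x\in\Xcal_\omega$ equals $\sigma^u\omega(y)$ for a unique pair $(u,y)\in[0,K)^2\times\Xcal_\omega$.
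\end{theorem}

\section{The family of counter Wang tiles}\label{sec:counter}

In this section we implement a periodic array of local constraints by blocks of Wang tiles. The set of tiles used in a block will not depend on how its constraint is satisfied.

\subsection{Boards}
Let $N\geq2$ be even, let $g\geq2$ be a power of $2$, and let $\Gamma=[0,g)$ be a set of \defn{symbols}. The elements of $(\Z/N\Z)^2$ are called \defn{addresses}.

\begin{definition}
A \defn{board} consists of a set $R(i,j)\subseteq\Gamma^4$ for each address $(i,j)$, and of a set of \defn{ruler addresses}. We require that $R(i,j)=\{(0,0,0,0)\}$ at each ruler address, and that every row and every column of addresses contains a ruler address.

A \defn{filling} of the board assigns a symbol to each edge of the $N\times N$ grid of cells $[0,N)^2$, boundary edges included, so that the four symbols around each cell $(i,j)$ form an element of $R(i,j)$.
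\end{definition}

Fix a board. Put
\[
\alpha_i=\begin{cases}g&\text{if $i$ is even},\\ g+1&\text{if $i$ is odd},\end{cases}
\qquad
\beta_j=\begin{cases}2g+1&\text{if $j$ is even},\\ 2g+3&\text{if $j$ is odd}.\end{cases}
\]
These four numbers are pairwise coprime. Let $q$ be their product. For $c\in\Z/q\Z$, define
\[
D_{ij}(c)=(c\bmod\alpha_{i+1},\ c\bmod\beta_{j+1},\ c\bmod\alpha_i,\ c\bmod\beta_j).
\]
By the Chinese remainder theorem, each element of $\Gamma^4$ equals $D_{ij}(c)$ for a unique $c$, called its \defn{code}. Set $\chi_{ij}(c)=1$ if $D_{ij}(c)\in R(i,j)$, and $\chi_{ij}(c)=0$ otherwise.

\subsection{The tiles}
Each tile has an address $(i,j)$, a column kind $\kappa$ and a row kind $\lambda$. The three kinds are \emph{first}, \emph{middle} and \emph{last}. Each label has a skeleton part and a data part.

The skeleton part of the left label is $(j,\lambda;i,\mathrm{out})$ if $\kappa$ is first, and $(j,\lambda;i,\mathrm{in})$ otherwise. That of the right label is $(j,\lambda;i+1,\mathrm{out})$ if $\kappa$ is last, and $(j,\lambda;i,\mathrm{in})$ otherwise. The skeleton parts of the bottom and top labels are defined in the same way, with the roles of $(i,\kappa)$ and $(j,\lambda)$ exchanged.

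The data parts at the address $(i,j)$ are given in the following table. The \defn{counter} $c$ ranges over $\Z/q\Z$, the \defn{abscissa} $\xi$ ranges over $[0,q)$, and a dash is an empty entry. The sum $\xi+1$ is not reduced modulo $q$.
\[
\begin{array}{l|ll|cccc}
\text{tile}&\kappa&\lambda&\text{right}&\text{top}&\text{left}&\text{bottom}\\ \hline
\text{white}&\text{middle}&\text{middle}&(c+1,\xi+1)&c+1&(c,\xi)&c\\
\text{west stripe}&\text{first}&\text{middle}&(c,0)&\chi_{ij}(c+1)&c\bmod\alpha_i&\chi_{ij}(c)\\
\text{east stripe}&\text{last}&\text{middle}&c\bmod\alpha_{i+1}&-&(c,q)&-\\
\text{south stripe}&\text{middle}&\text{first}&-&c&-&c\bmod\beta_j\\
\text{north stripe}&\text{middle}&\text{last}&-&c\bmod\beta_{j+1}&-&c\\
\text{SW junction}&\text{first}&\text{first}&-&1&-&-\\
\text{NW junction}&\text{first}&\text{last}&-&-&-&1\\
\text{SE junction}&\text{last}&\text{first}&-&-&-&-\\
\text{NE junction}&\text{last}&\text{last}&-&-&-&-
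\end{array}
\]
This gives $q^2+4q+4=(q+2)^2$ distinct tiles at each address.

\subsection{The blocks}
Suppose that $\chi_{ij}(c)=1$. The \defn{block} $B_{ij}(c)$ is the following pattern on $[-1,q]^2$, made of tiles of address $(i,j)$.
\begin{itemize}
\item At $(\xi,\eta)\in[0,q)^2$ is the white tile with counter $c+\xi+\eta$ and abscissa $\xi$.
\item At $(-1,\eta)$ and $(q,\eta)$, for $\eta\in[0,q)$, are the west and east stripe tiles with counter $c+\eta$.
\item At $(\xi,-1)$ and $(\xi,q)$, for $\xi\in[0,q)$, are the south and north stripe tiles with counter $c+\xi$.
\item The junction tiles occupy the four corners.
\end{itemize}

\begin{lemma}\label{lem:block}
The block $B_{ij}(c)$ is valid and contains each tile of address $(i,j)$ exactly once. The block $B_{i+1,j}(c')$ fits on its right if and only if the right symbol of $D_{ij}(c)$ equals the left symbol of $D_{i+1,j}(c')$. The analogous statement holds vertically.
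\end{lemma}

\begin{proof}
Validity is read from the table, using $c+q=c$. In particular, both ends of the west stripe carry $\chi_{ij}(c)=1$. In each white column the abscissa is constant and the counter takes every value once. The counter also takes every value once in each stripe. Hence every tile occurs exactly once.

Let $s=c\bmod\alpha_{i+1}$. From bottom to top, the data on the right side of the block are
\[
-,\ s,\ s+1,\ \dots,\ s+q-1,\ -\pmod{\alpha_{i+1}}.
\]
The left side of $B_{i+1,j}(c')$ carries the same word with $c'\bmod\alpha_{i+1}$ in place of $s$. The skeleton parts agree. The vertical case is identical.
\end{proof}

At a ruler address there is only one block, namely $B_{ij}(0)$. We modify its tiles by appending to the label of each interior edge of the block the position of that edge in the block. Each tile of this address occurs once in the block, so the number of tiles is unchanged and Lemma~\ref{lem:block} remains true.

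The resulting set of $N^2(q+2)^2$ tiles is the set of \defn{counter Wang tiles} of the board.

\subsection{Decomposition into blocks}

\begin{proposition}\label{prop:blocks}
Every valid configuration of counter Wang tiles is cut in a unique way into a square grid of blocks. The address of the blocks increases by $e_1$ when moving right and by $e_2$ when moving up.
\end{proposition}

\begin{proof}
The skeleton labels force the pair $(i,\kappa)$ to be constant on each column and the pair $(j,\lambda)$ to be constant on each row. Call a maximal run of columns with the same $i$ a \emph{band}. A finite band consists of a first column, some middle columns (possibly none) and a last column. The next band has index $i+1$. The same holds for rows. We show that every band consists of exactly $q+2$ lines.

Suppose that there is a middle row. It meets the middle columns in white tiles, whose abscissa increases by one at each step and stays in $[0,q)$. Thus all bands of columns are finite. If there is no middle row, then every band of rows has two rows. So in one of the two directions all bands are finite, and all $N$ indices occur in that direction.

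Every row and column of addresses contains a ruler address. Therefore each band in the other direction contains a tile with a ruler address. The appended positions force the whole ruler block around this tile, so the band has $q+2$ lines. Now all bands in the second direction are finite, and the same argument applies to the first direction.

Consider the intersection of two bands, with address $(i,j)$. At a ruler address it is the ruler block. Otherwise, let $c$ be the counter of its lower left white tile. The west stripe forces the abscissa to start at $0$ in each row. Hence the white tile at $(\xi,\eta)$ has abscissa $\xi$ and counter $c+\xi+\eta$, and this determines the four stripes. The top label of the SW junction gives $\chi_{ij}(c)=1$. The intersection is therefore $B_{ij}(c)$. The decomposition is unique because the bands are read from the labels.
\end{proof}

\section{A substitution with prescribed ghost tiles}\label{sec:fixed}

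We now choose a board whose fillings are in bijection with its own counter Wang tiles together with the tiles of $\Ucal$. The self-reference is obtained as in \cite{DRS12}.

\subsection{A board that runs a machine}
The parameters are a set $\Ucal$ of Wang tiles, an integer $n$, and the transition table $\Theta$ of a deterministic one-tape Turing machine. Put $N=2^n$. Let $\pi$ be a binary word that encodes $\Theta$, $\Ucal$, and $n$ in unary. We write $|\Theta|$ and $|\Ucal|$ for the lengths of the first two encodings.

A \defn{content} is a tape letter, or a tape letter together with a state. A symbol of the board consists of a \emph{wire bit} and a \emph{computation entry}. The latter is empty, a content, or a pair of contents. We number the symbols in a fixed, efficiently computable way by elements of $[0,g)$, giving the number $0$ to the symbol with bit $0$ and empty entry. The power of two $g$, and hence $q$, depends only on $\Theta$.

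A label of a counter Wang tile is a tuple of boundedly many entries, each of size at most $N+q+1$. We can therefore fix an injective encoding of all possible such labels, and of the labels of $\Ucal$, by binary words of a common length
\[
\ell=O(n+|\Theta|+|\Ucal|).
\]
The first bit distinguishes the two families, and we regard them as disjoint. This encoding depends only on $N$, $q$ and $\Ucal$, so it is available before the board is defined. Put $m=\ell+1$, and assume that $4m+|\pi|\leq N-2$.

\subsubsection*{Wires}
For each $k\in[1,\ell]$ there are four wires. All of them end in row $2m+1$, called the \defn{input row}.
\begin{itemize}
\item The top wire enters the board from above in column $k$ and runs down to the input row.
\item The left wire enters from the left in row $k$, runs to column $m+k$, and turns up.
\item The right wire enters from the right in row $k$, runs to column $2m+k$, and turns up.
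\item The bottom wire enters from below in column $k$, runs to row $m+k$, turns right, runs to column $3m+k$, and turns up.
\end{itemize}
Wires may cross inside a cell, but no two of them pass through the same edge. We require that two sides of a cell traversed by the same wire carry the same bit, and that sides traversed by no wire carry the bit $0$. Thus a filling displays four words $w_{\rm r},w_{\rm t},w_{\rm l},w_{\rm b}\in\{0,1\}^\ell$ on the right, top, left and bottom sides of the board.

\subsubsection*{Computation}
The \defn{computation zone} is $[1,N-2]\times[2m+1,N-2]$. Each of its cells has a content. A vertical edge between two cells of the zone carries the pair of their contents. A horizontal edge between two cells of the zone carries the content of the upper one. All other computation entries are empty. We impose three rules.
\begin{itemize}
\item Starting in column $1$, the input row holds the word
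\begin{equation}\label{eq:input}
w_{\rm t}\,\#\,w_{\rm l}\,\#\,w_{\rm r}\,\#\,w_{\rm b}\,\#\,\pi
\end{equation}
followed by blanks, with the head on the first letter in the initial state. Each bit of the four words is read from the wire that ends in its cell.
\item Each further row of the zone is obtained from the row below by one step of $\Theta$. The new content of a cell is a function of the contents of the three nearest cells below it, a missing cell being blank.
\item The cell $(1,N-2)$ holds the accepting state.
\end{itemize}
Each rule is a condition on the four symbols around one cell. Together with the rules for the wires, they define the sets $R(i,j)$.

\subsubsection*{Rulers}
As ruler addresses we take
\[
(0,0),\qquad (k,2m)\text{ and }(2m,k)\text{ for }1\leq k\leq\ell,\qquad (k,0)\text{ and }(0,k)\text{ for }m\leq k<N.
\]
These cells meet no wire and lie outside the computation zone, so all their symbols are $0$. Every row and column contains one of them. We have thus defined a board. Let $\Tcal(\Theta,\Ucal,n)$ be its set of counter Wang tiles.

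Call $\Theta$ \defn{normal} if its head never leaves the tape on the left, and if it accepts by entering, on the first cell, a state in which it then stays without moving.

\begin{lemma}\label{lem:fillings}
Let $\Theta$ be normal. A filling with four given boundary words exists if and only if $\Theta$ accepts \eqref{eq:input} within $N-2m-3$ steps, and it is then unique. In a filling, the symbols around the cells of the leftmost column depend only on $w_{\rm l}$, and similarly for the other three sides. The symbols around the four corner cells are $0$, and so are all boundary symbols outside the wires.
\end{lemma}

\begin{proof}
The four words determine the wires and hence the input row. The input row determines the other rows of the zone. The top row of the zone shows the machine after $N-2m-3$ steps, which is too few for the head to leave the zone on the right. This proves the first assertion. The cells along a side of the board lie outside the zone and meet only the wires that enter on that side. The corner cells meet no wire.
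\end{proof}

\subsection{The fixed point}

\begin{lemma}\label{lem:machine}
There are a normal machine $M$ and a constant $C$ with the following property. For all parameters $(\Theta,\Ucal,n)$ as above, $M$ halts on the input \eqref{eq:input} within $(|\Theta|+|\Ucal|+n)^C$ steps. It accepts if and only if $(w_{\rm r},w_{\rm t},w_{\rm l},w_{\rm b})$ encodes a tile of $\Tcal(\Theta,\Ucal,n)$ or a tile of $\Ucal$.
\end{lemma}

\begin{proof}
Membership in $\Ucal$ is tested by reading $\pi$. For a counter tile, read the address, the kinds, the counter and the abscissa from the labels. Recompute the four labels of the tile with these parameters and compare. At a ruler address, the position of the tile in $B_{ij}(0)$ is determined by the same parameters.

This uses arithmetic on integers with $O(n+|\Theta|+|\Ucal|)$ bits and at most two evaluations of $\chi_{ij}$. To evaluate $\chi_{ij}(c)$, compute $D_{ij}(c)$ and test the rules of the cell $(i,j)$. This requires locating the cell relative to the wires and the zone, reading at most one letter of $\pi$, and applying at most one transition of $\Theta$. The total time is polynomial, and it remains so on a normal one-tape machine.
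\end{proof}

The machine $M$ does not refer to its own table, since $\Theta$ is part of its input. We may therefore take $\Theta=M$. Given $\Ucal$, let $n$ be the least positive integer such that
\[
2^n\geq 4m+|\pi|+(|M|+|\Ucal|+n)^C+3.
\]
It exists because the right-hand side grows polynomially in $n$, and it is computable from $\Ucal$. From now on,
\[
\Tcal=\Tcal(M,\Ucal,n),\qquad \Tcal'=\Tcal\sqcup\Ucal,\qquad K=N(q+2).
\]
Following \cite{Lab}, we call $\Tcal'$ the \defn{extended set} and the elements of $\Ucal$ the \defn{ghost tiles}. No label of $\Ucal$ is a label of $\Tcal$, so
\[
\Omega_{\Tcal'}=\Omega_\Tcal\sqcup\Omega_\Ucal.
\]

By Lemmas~\ref{lem:fillings} and~\ref{lem:machine}, the fillings of the board are in bijection with $\Tcal'$. The boundary words of the filling associated with $t$ encode the labels of $t$. In this filling, replace each cell $(i,j)$ by the block $B_{ij}(c)$, where $c$ is the code of its four symbols. We obtain a $K\times K$ pattern $\omega(t)$ over $\Tcal$.

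\begin{proposition}\label{prop:omega}
The map $\omega:\Tcal'\to\Tcal^{K\times K}$ has the following properties.
\begin{enumerate}
\item Each $\omega(t)$ is valid and contains every tile of $\Tcal$ exactly once.
\item The patterns $\omega(s)$ and $\omega(t)$ match along a full side if and only if $s$ and $t$ match along that side.
\item Every $x\in\Omega_\Tcal$ equals $\sigma^u\omega(y)$ for a unique $u\in[0,K)^2$ and a unique $y\in\Omega_\Tcal\sqcup\Omega_\Ucal$.
\item The leftmost column of $\omega(t)$ depends only on the left label of $t$, and similarly for the other three sides. The four corner tiles of $\omega(t)$ do not depend on $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each address occurs once on the board, so (1) follows from Lemma~\ref{lem:block}. By the same lemma, two patterns match if and only if their fillings have the same symbols on the common side. By Lemma~\ref{lem:fillings}, this means that the two boundary words are equal. This gives (2).

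For (3), cut $x$ into blocks by Proposition~\ref{prop:blocks}. Group the blocks into $N\times N$ squares whose lower left block has address $(0,0)$. By Lemma~\ref{lem:block}, each square comes from a filling, so it is $\omega(t)$ for a unique $t\in\Tcal'$. By (2), these tiles form a valid configuration $y$. The addresses and kinds determine the grid of squares, which gives uniqueness.

Finally, (4) follows from the last two assertions of Lemma~\ref{lem:fillings}.
\end{proof}

The restriction of $\omega$ to $\Tcal$ is a primitive square substitution, computable from $\Ucal$. The words \emph{legal}, $\Xcal_\omega$ and $\mu_\omega$ refer to this restriction. By (1) and (2), $\omega$ sends valid patterns to valid patterns. Hence legal patterns are valid, and
\begin{equation}\label{eq:inclusions}
\Xcal_\omega\subseteq\Xcal_\omega^{[2]}\subseteq\Omega_\Tcal.
\end{equation}

\section{Ghost tiles are locally invisible}\label{sec:ghost}

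In this section we describe $\Omega_\Tcal$ completely and prove Theorem~\ref{thm:reduction}. The first lemma says that $\omega$ forces its border, in the sense of \cite{Kel95}.

\begin{lemma}\label{lem:collar}
For each $t\in\Tcal$ and $k\geq0$, there is a legal pattern $C_k(t)$ with the following property. If $y\in\Omega_\Tcal$ and $y_z=t$, then the restriction of $\omega^{k+1}(y)$ to
\[
K^{k+1}z+[-K^k,K^{k+1}+K^k)^2
\]
is a translate of $C_k(t)$.
\end{lemma}

\begin{proof}
Consider any valid $3\times3$ pattern with $t$ at its center. In its image, consider $\omega(t)$ together with the ring of width one around it. The ring consists of sides of the images of the four neighbors of $t$, and of corners of the images of the four diagonal neighbors. By Proposition~\ref{prop:omega}(4), it depends only on $t$. Call the resulting $(K+2)\times(K+2)$ pattern $C_0(t)$, and put $C_k(t)=\omega^k(C_0(t))$.

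It remains to see that such a $3\times3$ pattern exists and can be taken legal. Choose $a\in\Tcal$ and a tile $b$ in the interior of $\omega(a)$. Since $t$ occurs in $\omega(b)$, it occurs in the interior of the valid pattern $\omega^2(a)$. Hence $C_k(t)$ occurs in $\omega^{k+3}(a)$.
\end{proof}

For $k\geq1$, put $Y_k=\shifts{\omega^k(\Omega_\Ucal)}$. It is a finite union of shifts of a compact set, so it is a subshift. It is nonempty exactly when $\Omega_\Ucal$ is nonempty.

\begin{proposition}\label{prop:structure}
We have
\[
\Omega_\Tcal=\Xcal_\omega\sqcup Y_1\sqcup Y_2\sqcup\cdots.
\]
The subshift $\Xcal_\omega$ is aperiodic. The Wang shift $\Omega_\Tcal$ contains a periodic configuration if and only if $\Omega_\Ucal$ does.
\end{proposition}

\begin{proof}
All sets on the right are contained in $\Omega_\Tcal$. Starting from $x\in\Omega_\Tcal$, apply Proposition~\ref{prop:omega}(3) repeatedly, as long as the preimage lies in $\Omega_\Tcal$. By uniqueness, this process reaches $\Omega_\Ucal$ at step $k$ if and only if $x\in Y_k$. If $x\in\Xcal_\omega$, it never stops, by \eqref{eq:selfsimilar}.

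Conversely, suppose that it never stops. For every $k$, the configuration $x$ is then a shift of $\omega^{k+1}(y)$ for some $y\in\Omega_\Tcal$. Every $K^k\times K^k$ pattern of $x$ therefore occurs in some $C_k(t)$, and is legal by Lemma~\ref{lem:collar}. Thus $x\in\Xcal_\omega$.

Suppose that $x=\sigma^u\omega(y)$ has a period $v\neq0$. Uniqueness in Proposition~\ref{prop:omega}(3) gives $v\in K\Z^2$ and shows that $v/K$ is a period of $y$. This cannot be repeated forever. So the process stops, at a periodic configuration of $\Omega_\Ucal$. In particular $x\notin\Xcal_\omega$. Conversely, the image under $\omega$ of a periodic configuration of $\Omega_\Ucal$ is periodic.
\end{proof}

\begin{proposition}\label{prop:frequencies}
Let $p$ be an $r\times r$ pattern over $\Tcal$, with $r\leq K^k$. Then $p$ has the same frequency in all configurations of $\Xcal_\omega\cup Y_{k+2}$. Consequently, every invariant probability measure on $Y_{k+2}$ agrees with $\mu_\omega$ on $r\times r$ patterns.
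\end{proposition}

\begin{proof}
For $t\in\Tcal$, let $f(t)$ be the number of occurrences of $p$ in $C_k(t)$ whose lower left cell lies in the central square $\omega^{k+1}(t)$. Let $y\in\Omega_\Tcal$. Since $r\leq K^k$, Lemma~\ref{lem:collar} shows that $f(y_z)$ counts all occurrences of $p$ in $\omega^{k+1}(y)$ whose lower left cell lies in the image of $y_z$.

Now take $y=\omega(y')$ with $y'\in\Omega_\Tcal\sqcup\Omega_\Ucal$. The image under $\omega$ of each tile of $y'$, ghost or not, contains every tile of $\Tcal$ exactly once. Hence every square $K^{k+2}z+[0,K^{k+2})^2$ contains the lower left cells of exactly $\sum_{t\in\Tcal}f(t)$ occurrences of $p$ in $\omega^{k+2}(y')$. So $p$ has the uniform frequency
\[
K^{-2(k+2)}\sum_{t\in\Tcal}f(t)
\]
in $\omega^{k+2}(y')$ and in its shifts. Every configuration of $\Xcal_\omega\cup Y_{k+2}$ is of this form. By averaging over large squares, any invariant measure on this set gives this mass to the cylinder of $p$.
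\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The construction is effective and $\#\Tcal=N^2(q+2)^2=K^2$. The assertion on the images is Proposition~\ref{prop:omega}(1), and $\Xcal_\omega$ is aperiodic by Proposition~\ref{prop:structure}.

(1) If $\Omega_\Ucal$ is empty, then so is every $Y_k$, and $\Omega_\Tcal=\Xcal_\omega$.

(2) Given $r$, choose $k$ with $K^k\geq r$. The subshift $Y_{k+2}$ is nonempty and disjoint from $\Xcal_\omega$. It carries an invariant probability measure, and Proposition~\ref{prop:frequencies} applies.

(3) If $\Omega_\Ucal$ contains a periodic configuration, then it contains a configuration $y$ with finite orbit. The configuration $\omega^{k+2}(y)$ has finite orbit too. By Proposition~\ref{prop:frequencies}, it has the required frequencies for all $r\leq K^k$. If $\Omega_\Ucal$ contains no periodic configuration, then neither does $\Xcal_\omega^{[2]}$, by Proposition~\ref{prop:structure} and \eqref{eq:inclusions}.
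\end{proof}

\section{The range of local rules is computable}\label{sec:range}

In this section and the next, $\omega$ is an arbitrary primitive square substitution of size $K$. We abbreviate $\Xcal_\omega$ to $\Xcal$ and $\Xcal_\omega^{[r]}$ to $\Xcal^{[r]}$.

A \defn{decoder of radius $\rho\geq1$} is a map $\delta:\Acal^{[-\rho,\rho]^2}\to[0,K)^2\times\Acal$. We write $\delta(x)$ for its value on the central window of a configuration $x$. It is \defn{correct} if
\[
\delta(\sigma^u\omega(y))=(u,y_0)\qquad\text{for all }y\in\Xcal\text{ and }u\in[0,K)^2.
\]

\begin{lemma}\label{lem:decoder}
If $\Xcal$ is aperiodic, then a correct decoder exists and can be computed from $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:selfsimilar} and Theorem~\ref{thm:recognizable}, the map $(u,y)\mapsto\sigma^u\omega(y)$ is a continuous bijection from the compact space $[0,K)^2\times\Xcal$ onto $\Xcal$. Its inverse is continuous, so $(u,y_0)$ depends only on a bounded window. Thus a correct decoder exists.

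The restriction of $\sigma^u\omega(y)$ to $[-\rho,\rho]^2$ depends only on $u$ and on the restriction of $y$ to $[-\rho,\rho]^2$. So correctness can be tested with Lemma~\ref{lem:basic}(1), and a search finds a correct decoder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Compute a correct decoder $\delta$ of radius $\rho$, and put $r_0=2\rho+1$. We first show that
\begin{equation}\label{eq:descent}
y\in\Xcal^{[r_0]}\ \text{ and }\ \omega(y)\in\Xcal\quad\Longrightarrow\quad y\in\Xcal.
\end{equation}
For each $z$, the restriction of $y$ to $z+[-\rho,\rho]^2$ is legal, so it extends to a configuration of $\Xcal$. Hence $\delta(\sigma^{Kz}\omega(y))=(0,y_z)$. On the other hand, write $\omega(y)=\sigma^u\omega(y')$ with $y'\in\Xcal$ and $u\in[0,K)^2$. Then $\delta(\sigma^{Kz}\omega(y))=(u,y'_z)$. Thus $y=y'$, which proves \eqref{eq:descent}.

Suppose that $\Xcal=\Xcal^{[r]}$ for some $r$, and let $y\in\Xcal^{[r_0]}$. By Lemma~\ref{lem:basic}(2), all $\omega^k(y)$ belong to $\Xcal^{[r_0]}$, and $\omega^k(y)\in\Xcal$ as soon as $K^k\geq r$. Applying \eqref{eq:descent} $k$ times gives $y\in\Xcal$. Hence $\Xcal=\Xcal^{[r_0]}$. The converse holds by definition.
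\end{proof}

\section{The existence of local rules is undecidable}\label{sec:complexity}

We first prove the two upper bounds of Theorem~\ref{thm:main}. No aperiodicity is assumed.

\begin{proposition}\label{prop:sigma}
It is semi-decidable whether a primitive square substitution has perfect local rules.
\end{proposition}

\begin{proof}
We use two kinds of certificates.

A certificate of the first kind is an integer $r\geq2$ such that every $y\in\Xcal^{[r]}$ satisfies $y_0=y_{re_1}=y_{re_2}$. In that case every configuration of $\Xcal^{[r]}$ is invariant under $r\Z^2$. Each of them agrees on $[0,r)^2$ with a configuration of $\Xcal\subseteq\Xcal^{[r]}$, and hence equals it. Thus $\Xcal^{[r]}=\Xcal$.

A certificate of the second kind is an integer $r\geq2$ and a decoder $\delta$ with the following property. For every $y\in\Xcal^{[r]}$, write $(u(z),a(z))=\delta(\sigma^zy)$. Then, for all $z$:
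\begin{enumerate}
\item[(a)] $u(z+e_i)\equiv u(z)+e_i \pmod K$ for $i=1,2$;
\item[(b)] if $u(z)=0$, then $y$ shows the pattern $\omega(a(z))$ on $z+[0,K)^2$;
\item[(c)] if $u(z)=0$, then the pattern $(a(z+Kw))_{w\in[0,r)^2}$ is legal.
\end{enumerate}
By (a), the zeros of $u$ form a coset of $K\Z^2$. By (b) and (c), the configuration $y$ is a shift of $\omega(y')$ for some $y'\in\Xcal^{[r]}$. Iterating, $y$ is a shift of an element of $\omega^k(\Xcal^{[2]})$ for every $k$. Lemma~\ref{lem:basic}(2) gives $y\in\Xcal$. Thus again $\Xcal^{[r]}=\Xcal$.

By shift invariance, each certificate asserts that one local condition holds on the SFT $\Xcal^{[r]}$. This is semi-decidable by Lemmas~\ref{lem:semi} and~\ref{lem:basic}(1). We test all candidates in parallel.

It remains to see that a certificate exists when $\Xcal=\Xcal^{[r]}$ for some $r\geq2$. If $\Xcal$ is aperiodic, then $r$ and a correct decoder form a certificate of the second kind. Otherwise the SFT $\Xcal$ contains a finite orbit, and it equals this orbit by minimality. A suitable multiple of $r$ is then a certificate of the first kind.
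\end{proof}

\begin{proposition}\label{prop:pi}
A primitive square substitution has aperiodic local rules if and only if $\Xcal^{[2]}$ is aperiodic. The failure of this property is semi-decidable.
\end{proposition}

\begin{proof}
If $y\in\Xcal^{[2]}$ is periodic, then $\omega^k(y)$ is a periodic configuration of $\Xcal^{[K^k]}$ for every $k$. Hence no $\Xcal^{[r]}$ is aperiodic. The other direction is immediate. Finally, $\Xcal^{[2]}$ fails to be aperiodic exactly when it contains a configuration with finite orbit, and such a configuration is found by searching through finite tori.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Primitivity is decidable, so the upper bounds follow from Propositions~\ref{prop:sigma} and~\ref{prop:pi}.

For the lower bounds, let $\omega$ be the substitution computed from $\Ucal$ in Theorem~\ref{thm:reduction}. An invariant measure that agrees with $\mu_\omega$ on $r\times r$ patterns is carried by $\Xcal^{[r]}$. In the same way, a configuration with finite orbit and the same $r\times r$ frequencies as $\Xcal$ belongs to $\Xcal^{[r]}$. Hence, by parts (1) and (2), $\omega$ has perfect local rules if and only if $\Omega_\Ucal$ is empty. By part (3), $\omega$ has aperiodic local rules if and only if $\Omega_\Ucal$ has no periodic configuration. We conclude with Theorem~\ref{thm:domino}.
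\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Composed with the map $\Ucal\mapsto\omega$ of Theorem~\ref{thm:reduction}, such an algorithm would accept when $\Omega_\Ucal$ is empty and reject when $\Omega_\Ucal$ contains a periodic configuration. This contradicts Theorem~\ref{thm:domino}.

For the second assertion, let $\omega$ be primitive with $\Xcal$ aperiodic. Suppose that $\Xcal=\Xcal^{[r]}$. Let $\varphi(x)$ be $0$ if the pattern of $x$ on $[0,r)^2$ is legal, and $1$ otherwise. The ground states of $\varphi$ are the invariant measures on $\Xcal$, so $\mu_\omega$ is the only one.

Suppose instead that $\omega$ has periodic twins. Every finite-range interaction depends on a square window of some size $r$. Its integral is the same for $\mu_\omega$ and for the uniform measure on the orbit of a twin of range $r$. These two measures differ because $\Xcal$ is aperiodic. So $\mu_\omega$ is not the unique ground state. An algorithm for the ground state problem would therefore be an algorithm of the kind just excluded.
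\end{proof}

\begin{remark}\rm
For $d\geq3$, repeat each pattern $\omega(t)$ in the $d-2$ additional directions. This gives a primitive substitution whose configurations are constant in those directions and have their slices in $\Xcal_\omega$. In case (1) of Theorem~\ref{thm:reduction}, its subshift is of finite type. In case (2), the measures $\nu$ extend in the same way. Thus the existence of perfect local rules and the ground state problem are undecidable for primitive substitutions in every dimension $d\geq2$.
\end{remark}

\section{Open questions}\label{sec:questions}

In Theorem~\ref{thm:reduction}, both the alphabet and the size $K$ grow with $\Ucal$. Our proof says nothing about a fixed inflation factor.

\begin{mainquestion}
Is the existence of perfect local rules undecidable for primitive substitutions of size $2$? Is it undecidable for primitive rectangular substitutions whose inflation factor is a given metallic mean?
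\end{mainquestion}

The proof of Theorem~\ref{thm:ground} shows that the ground state problem is $\Sigma^0_1$-hard, but we have no matching upper bound.

\begin{mainquestion}
What is the arithmetical complexity of the set of primitive square substitutions whose measure is the unique ground state of a finite-range interaction?
\end{mainquestion}

The tilings of Penrose and Ammann are also cut and project tilings with polygonal windows. This additional structure might restore decidability.

\begin{mainquestion}
Is the existence of perfect local rules decidable for substitution tilings that are given together with a Euclidean cut and project scheme with polytopal windows?
\end{mainquestion}

\end{document}
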